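\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\val}{\mathrm{v}_2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Short segments of the inversive generator]
{Short segments of the inversive generator modulo $2^t$: a self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of L.~M\'erai and I.~E.~Shparlinski (2020)
on exponential sums over very short segments of the inversive congruential
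generator modulo $2^t$. The original proof quotes K.~Ford's explicit form of the
Vinogradov mean value theorem and a lemma of N.~M.~Korobov on double sums, and
finds the $2$-adic orders of certain coefficients through combinatorial
identities. We replace these three ingredients by an induction with a single
prime, the orthogonality of characters, and a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the inversive generator}

The inversive generator modulo $2^t$, $t\ge 3$, iterates a M\"obius
transformation on the odd residue classes. When the matrix of the
transformation has distinct eigenvalues in the ring $\Z_2$ of $2$-adic integers,
M\'erai and Shparlinski~\cite[Section~1.1]{MS1} write the trajectory as
\begin{equation}\label{eq:seq}
u_n\equiv \frac{a}{g^n-b}+c \pmod{2^t},\qquad 0\le u_n<2^t,
\end{equation}
with integers $a,b,c,g$, where $g$ is odd and $b$ is even. We
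take~\eqref{eq:seq} as the definition. Throughout, $a$ is odd and $g\ne\pm1$.
We let $\tau$ be the order of $g$ modulo $2^t$, and define $\beta\ge3$ by
$$
g^2=1+w2^\beta,\qquad w \text{ odd}.
$$

\subsection{Motivation}

The distribution of $N$ consecutive terms of~\eqref{eq:seq} was studied by
Niederreiter and Winterhof~\cite{NW} for $N\ge 2^{(1/2+\varepsilon)t}$, following
work of Niederreiter and Shparlinski~\cite{NS} on odd prime powers. M\'erai and
Shparlinski~\cite{MS1} reached lengths as small as $2^{Ct^{2/3}}$, with an
absolute constant $C$.

Their proof reduces the problem to double sums with a polynomial phase of
growing degree. These are estimated by a lemma of Korobov~\cite[Lemma~3]{Kor}
combined with Ford's explicit mean value theorem~\cite[Theorem~3]{Ford}. The
same two results are used for character sums by Banks and
Shparlinski~\cite{BS}, and for matrix generators in~\cite{MS2}. We know of no
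later proof of the bound of~\cite{MS1}. Our aim is to prove it from scratch, by
an argument which is shorter than the original even when the proofs of the two
quoted results are not counted.

\subsection{Our results}

For integers $L\ge0$, $N\ge 1$ and $h$ put
$$
S_h(L,N)=\sum_{n=L}^{L+N-1}\e(hu_n/2^t),\qquad \rho=\frac{\log N}{t},
$$
where $\e(z)=\exp(2\pi i z)$.

\begin{theorem}\label{thm:main}
Let $2^{8\beta}<N\le\tau$ and $\gcd(h,2^t)\le N^{1/8}$. Then
$$
|S_h(L,N)|\le 2N^{1-\eta\rho^2},\qquad\text{where } \eta=2^{-49}.
$$
\end{theorem}

The case of odd $h$ is~\cite[Theorem~1.1]{MS1}. Allowing even $h$ costs
nothing, and it makes the passage to the discrepancy immediate. Let $D(L,N)$
denote the discrepancy of the points $u_n/2^t$, $L\le n<L+N$, that is, the
supremum over intervals in $[0,1)$ of the absolute difference between the
proportion of these points in the interval and its length.

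\begin{theorem}\label{thm:disc}
For $2^{8\beta}<N\le\tau$ we have $D(L,N)\ll N^{-\eta\rho^2/2}$.
\end{theorem}

This is~\cite[Theorem~1.2]{MS1}, with $2^{8\beta}$ in place of $2^{32\beta}$.

As in~\cite{Kor,MS1}, we use Vinogradov's method~\cite{Vin} of shifting the
variable by a product $xy$. The simplification comes from three observations.

\begin{itemize}
\item We expand~\eqref{eq:seq} in powers of $b$. Only the first term is odd, so
the $2$-adic orders of all Taylor coefficients can be read off at once
(Lemma~\ref{lem:exp}).

\item The range $M$ of $x$ and $y$ is ours to choose. We take $M=p^m$, where $p$
is an auxiliary prime and $m$ is a constant multiple of the degree. The mean
value estimate that we need then follows by removing one base $p$ digit at a
time, with the same saving at every step (Lemma~\ref{lem:mean}).

\item All denominators are powers of $2$. Hence the linear sums which arise can
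be taken over full periods and evaluated exactly (Lemma~\ref{lem:double}).
\end{itemize}

Apart from these lemmas, the proof of Theorem~\ref{thm:main} needs only
Bertrand's postulate. The lemmas use only H\"older's inequality, Newton's
identities and the $2$-adic exponential.

\section{Preparation}

\subsection{Notation}

The constant implied by $\ll$ is absolute. We write $\val$ for the $2$-adic
valuation and $\log_2$ for the real logarithm to base $2$. We put
$\cI_M=\{0,\ldots,M-1\}$.

\subsection{Expansion along a progression}

The $2$-adic logarithm $\Log$ and exponential $\Exp$, given by the usual power
series, are mutually inverse isomorphisms between the multiplicative group
$1+4\Z_2$ and the additive group $4\Z_2$, and $\val(\Log x)=\val(x-1)$;
see~\cite[Chapter~IV]{Kob}. Their use in sums modulo prime powers goes back to
Postnikov~\cite{Post}.

\begin{lemma}\label{lem:exp}
Let $s\ge\beta$ be an integer and $T=2^{s-\beta+1}$. For each $n\ge0$ there are
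$A_0,A_1,\ldots\in\Z_2$ such that
$$
u_{n+Tz}\equiv\sum_{j\ge0}A_jz^j \pmod{2^t},\qquad z=0,1,\ldots,
$$
and $j(s-1)\le\val(A_j)\le js$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Put $\lambda=-2^{s-\beta}\Log(g^2)$, so that $\val(\lambda)=s$ and
$g^{-Tz}=\Exp(\lambda z)$. Since $b$ is even, the geometric series gives
$$
u_{n+Tz}\equiv c+a\sum_{i=1}^t b^{i-1}g^{-in}\Exp(i\lambda z)\pmod{2^t}.
$$
For $j\ge 1$, the coefficient of $z^j$ on the right is
$$
A_j=\frac{a\lambda^j}{j!}\sum_{i=1}^t i^jb^{i-1}g^{-in}.
$$
The term with $i=1$ is odd and all others are even. Hence
$\val(A_j)=js-\val(j!)$, and $0\le\val(j!)\le j$.
\end{proof}

\subsection{A mean value estimate with one prime}\label{sec:mean}

Fix a degree $d\ge2$, and put
$$
K=\frac{d(d+1)}2,\qquad \gamma(x)=(x,x^2,\ldots,x^d),\qquad
f(\theta)=\frac1M\sum_{x\in\cI_M}\e(\theta\cdot\gamma(x))
$$
for $\theta\in\R^d$. Let $J_k(M)$ be the \emph{proportion} of tuples
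$(x_1,\ldots,x_k,y_1,\ldots,y_k)$ in $\cI_M^{2k}$ which satisfy
\begin{equation}\label{eq:system}
\gamma(x_1)+\ldots+\gamma(x_k)=\gamma(y_1)+\ldots+\gamma(y_k).
\end{equation}
Thus $J_k(M)=\int|f|^{2k}$, where all integrals are over $[0,1]^d$. By the
binomial theorem, \eqref{eq:system} is invariant under a common translation or
nonzero dilation of the variables.

The next lemma is a weak form of the Vinogradov mean value theorem. Its proof
is a reduced version of the $p$-adic method of Linnik~\cite{Lin} and
Karatsuba~\cite{Kar}; see~\cite[Chapter~5]{Vau}. Keeping one prime throughout,
and treating congruent variables by H\"older's inequality, are also features of
Wooley's efficient congruencing~\cite{Wool}.

\begin{lemma}\label{lem:mean}
For every prime $p\ge4d^4$ and every integer $m\ge d$ we have
$$
J_{dm}(p^m)\le\left(2\,d!\,p^{-K}\right)^{m-d}.
$$
\end{lemma}

\begin{proof}
The case $m=d$ is trivial. Let $m>d$, and put
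$$
k=dm,\qquad M=p^m,\qquad J=J_k(M),\qquad I=J_{k-d}(M/p).
$$
By induction, it suffices to show that $J\le2\,d!\,p^{-K}I$.

For $\xi\in\cI_p$, let $f_\xi(\theta)$ be the average of
$\e(\theta\cdot\gamma(x))$ over $x\in\cI_M$ with $x\equiv\xi\pmod p$. Then $f$
is the average of the $f_\xi$. The invariance of~\eqref{eq:system} and the
bound $|f_\xi|\le1$ give
\begin{equation}\label{eq:rescale}
\int|f_\xi|^{2k}\le\int|f_\xi|^{2k-2d}=I.
\end{equation}
Call a $d$-tuple \emph{separated} if its entries are distinct modulo $p$. Write
$J=J'+J''$, where $J'$ accounts for the solutions of~\eqref{eq:system} in which
both $\mathbf x=(x_1,\ldots,x_d)$ and $\mathbf y=(y_1,\ldots,y_d)$ are
separated.

\smallskip
\emph{Case 1: $J\le2J''$.} By symmetry, $J''$ is at most $d^2$ times the
contribution of the solutions with $x_1\equiv x_2\pmod p$. By H\"older's
inequality and~\eqref{eq:rescale},
$$
J\le\frac{2d^2}{p^2}\sum_{\xi\in\cI_p}\int|f_\xi|^2|f|^{2k-2}
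\le\frac{2d^2}{p}\,I^{1/k}J^{1-1/k}.
$$
Since $2d^2\le p^{1/2}$ and $k\ge2K$, we obtain $J\le p^{-k/2}I\le p^{-K}I$.

\smallskip
\emph{Case 2: $J\le2J'$.} We have $J'=\int|F|^2|f|^{2k-2d}$, where
$$
F(\theta)=M^{-d}\sum_{\mathbf x\in\cI_M^d\text{ separated}}
\e\bigl(\theta\cdot(\gamma(x_1)+\ldots+\gamma(x_d))\bigr).
$$
By convexity, $|f|^{2k-2d}$ is at most the average of the $|f_\xi|^{2k-2d}$.
So, for some $\xi$,
$$
J'\le\int|F|^2|f_\xi|^{2k-2d}.
$$
Expand $|F|^2$ as a sum over separated $\mathbf x$ and $\mathbf y$.
By~\eqref{eq:rescale}, each pair contributes at most $M^{-2d}I$. It contributes
nothing unless it extends to a solution of~\eqref{eq:system} whose other
variables are all congruent to $\xi$ modulo $p$. Translating such a solution by
$-\xi$, we find that
\begin{equation}\label{eq:cong}
\sum_{i=1}^d(x_i-\xi)^j\equiv\sum_{i=1}^d(y_i-\xi)^j\pmod{p^j},
\qquad j=1,\ldots,d.
\end{equation}

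Fix $\mathbf y$. Modulo $p^d$, the left-hand sides of~\eqref{eq:cong} can take
$\prod_{j=1}^d p^{d-j}=p^{d^2-K}$ vectors of values. As $p>d$, Newton's
identities show that each vector determines the polynomial
$\prod_{i=1}^d(Z-(x_i-\xi))$ modulo $p^d$. For separated $\mathbf x$ and an
integer $Z$, at most one factor is divisible by $p$, so the roots of this
polynomial modulo $p^d$ are exactly the $x_i-\xi$. Each vector therefore
determines $\mathbf x$ modulo $p^d$ up to order. Hence at most
$$
p^{d^2-K}\,d!\,(M/p^d)^d=d!\,p^{-K}M^d
$$
separated $\mathbf x\in\cI_M^d$ satisfy~\eqref{eq:cong}. Summing over
$\mathbf y$ gives $J'\le d!\,p^{-K}I$, as required.
\end{proof}

\subsection{Double sums with dyadic coefficients}

We keep the notation $K$, $\gamma$, $f$, $J_k(M)$ of Section~\ref{sec:mean}.
The double use of H\"older's inequality below is due to Vinogradov~\cite{Vin}
and also underlies~\cite[Lemma~3]{Kor}.

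\begin{lemma}\label{lem:double}
Let $\alpha_1,\ldots,\alpha_d$ be rational numbers whose reduced denominators
$q_1,\ldots,q_d$ are powers of $2$. For all integers $k,M\ge1$, the average
$$
\sigma=\frac1{M^2}\sum_{x,y\in\cI_M}
\e\left(\alpha_1xy+\ldots+\alpha_d(xy)^d\right)
$$
satisfies
$$
|\sigma|^{4k^2}\le\left((4k)^dM^KJ_k(M)\right)^2
\prod_{j:\ q_j\le M^j}q_j^{-1}.
$$
\end{lemma}

\begin{proof}
Write $J=J_k(M)$ and
$$
|f(\theta)|^{2k}=\sum_{v\in\Z^d}\mu(v)\e(\theta\cdot v).
$$
The weights $\mu(v)$ are nonnegative, have sum $1$, and satisfy
$\mu(v)\le\int|f|^{2k}=J$. They vanish outside the box
$\cB=\Z^d\cap\prod_{j=1}^d[-B_j,B_j)$, where $B_j$ is the power of $2$ in
$[kM^j,2kM^j)$.

Put $\alpha v=(\alpha_1v_1,\ldots,\alpha_dv_d)$. By H\"older's inequality,
$$
|\sigma|^{2k}\le\frac1M\sum_{y\in\cI_M}|f(\alpha\gamma(y))|^{2k}
=\sum_v\mu(v)f(\alpha v).
$$
A second application, with the weights $\mu(v)$, gives
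\begin{align*}
|\sigma|^{4k^2}&\le\sum_v\mu(v)|f(\alpha v)|^{2k}
\le J\sum_{v\in\cB}|f(\alpha v)|^{2k}
=J\sum_{z\in\cB}\mu(z)\sum_{v\in\cB}\e(\alpha v\cdot z)\\
&\le J^2\prod_{j=1}^d\ \sum_{-B_j\le z_j<B_j}
\Biggl|\sum_{-B_j\le v_j<B_j}\e(\alpha_jv_jz_j)\Biggr|.
\end{align*}
The $j$th factor is at most $(2B_j)^2\le(4kM^j)^2$. If $q_j\le M^j$, then $q_j$
divides $B_j$. In that case the inner sum is $2B_j$ when $q_j\mid z_j$ and $0$
otherwise, so the factor equals $(2B_j)^2/q_j$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

Put
$$
s=\left\lfloor\frac{\log_2N}{8}\right\rfloor,\qquad
r=\left\lfloor\frac{t}{4s}\right\rfloor,\qquad
\delta=2^{-s/(2^{41}r^2)}.
$$
The hypotheses, together with $\tau<2^t$, give
$$
s\ge\beta,\qquad \val(h)\le s,\qquad r\ge2,\qquad 4rs\le t\le6rs.
$$
Also $\rho^2\log_2N\le(16s)^3/(4rs)^2=2^8s/r^2$, so
$\delta\le N^{-\eta\rho^2}$. It is thus enough to prove that
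\begin{equation}\label{eq:goal}
|S_h(L,N)|\le2\delta N.
\end{equation}

Let
$$
d=8r,\qquad m=2^{15}r,\qquad k=dm=2^{18}r^2.
$$
If $s<m^2$, then $\delta>1/2$ and~\eqref{eq:goal} is trivial. So assume that
$s\ge m^2$. By Bertrand's postulate there is a prime $p$ with
$2^{2s/m}\le p\le2^{2s/m+1}$. With $M=p^m$ we have
$$
p\ge4^m\qquad\text{and}\qquad 2^{2s}\le M\le2^{3s}.
$$

Let $T=2^{s-\beta+1}$. For $x,y\in\cI_M$, replacing $n$ by $n+Txy$ in the
summand changes $S_h(L,N)$ by at most $2TM^2\le2^{7s}\le2^{-s}N\le\delta N$.
Averaging over $x$ and $y$, we get
\begin{equation}\label{eq:shift}
|S_h(L,N)|\le\sum_{n=L}^{L+N-1}|\sigma_n|+\delta N,\qquad
\sigma_n=\frac1{M^2}\sum_{x,y\in\cI_M}\e(hu_{n+Txy}/2^t).
\end{equation}

Fix $n$ and apply Lemma~\ref{lem:exp}. For $j>d$ we have
$\val(A_j)\ge8r(s-1)\ge6rs\ge t$, so these terms vanish modulo $2^t$. Up to a
factor of modulus $1$, then, $\sigma_n$ is the average in
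Lemma~\ref{lem:double} with $\alpha_j=a_j/2^t$, where $a_j$ is an integer
congruent to $hA_j$ modulo $2^t$. Since $\val(hA_j)\le(j+1)s$, for
$3r\le j<4r$ the denominators satisfy
$$
2^{(4r-1-j)s}\le q_j\le2^t\le2^{6rs}\le M^j.
$$
Therefore
\begin{equation}\label{eq:gain}
\prod_{j:\ q_j\le M^j}q_j\ge2^{sr(r-1)/2}\ge2^{sr^2/4}.
\end{equation}

As $p\ge4^m$ and $m\ge4d$, we have $p\ge4d^4$, $p\ge4k$ and
$p^{d^2}\ge(2\,d!)^m$. So Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:loss}
\begin{split}
(4k)^dM^KJ_k(M)&\le(4k)^d(2\,d!)^mp^{dK}\le p^{d+d^2+dK}\\
&\le p^{d^3}=M^{r^2/64}\le2^{sr^2/16}.
\end{split}
\end{equation}
Inserting~\eqref{eq:gain} and~\eqref{eq:loss} in Lemma~\ref{lem:double}, we
obtain $|\sigma_n|^{4k^2}\le2^{-sr^2/8}$. Since $4k^2=2^{38}r^4$, this says that
$|\sigma_n|\le\delta$. Now~\eqref{eq:shift} yields~\eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:disc}}

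The Erd\H os--Tur\'an inequality~\cite[Theorem~1.21]{DT} states that, for every
integer $H\ge1$,
$$
D(L,N)\ll\frac1H+\frac1N\sum_{h=1}^H\frac{|S_h(L,N)|}{h}.
$$
Take $H=\lfloor\Delta\rfloor$, where $\Delta=N^{\eta\rho^2}\le N^{1/8}$.
Theorem~\ref{thm:main} applies to every $h\le H$, and so
$D(L,N)\ll(1+\log\Delta)/\Delta\ll\Delta^{-1/2}$. \qed

\section{Comments}

Lemma~\ref{lem:mean} is much weaker than Ford's theorem. It stops $d$ digits
before the end, and so misses the expected size $M^{-K}$ by a factor
$M^{O(d^3/m)}$. This is harmless, because the denominators in~\eqref{eq:gain}
save $M^{\kappa d^2}$ with an absolute constant $\kappa>0$, and we may take $m/d$
to be a large constant. Then $k\ll d^2$, which is what produces the exponent
$\rho^2$. The price is a very small value of $\eta$, which we have not tried to
optimise.

Ford's theorem, in the form used in~\cite{MS1}, requires degree at least $129$.
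For this reason long sums are treated there separately, by cutting them into
blocks of length about $2^{t/129}$. Lemma~\ref{lem:mean} holds in every degree
$d\ge2$, so here one argument covers the whole range $2^{8\beta}<N\le\tau$.

Finally, the shape of~\eqref{eq:seq} enters only through Lemma~\ref{lem:exp}.
Both theorems therefore hold, for $2^{8\beta}<N\le2^t$, for any sequence modulo
$2^t$ which satisfies the conclusion of that lemma.

\end{document}
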